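\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\begin{center}
{\bf Characterizing nilpotent orbit closures: the optimal range of weights,\\ and arbitrary characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

Nilpotent orbit closures are among the basic examples in Beauville's theory of symplectic singularities [Be], and one would like to recognize them from the degrees of their generators. Let $k$ be an algebraically closed field. A normal affine variety $X=\mathrm{Spec}\,R$ over $k$ is a {\em conical symplectic variety} if

(i) $R=\oplus_{i\ge 0}R_i$ is graded and $R_0=k$;

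(ii) $X_{reg}$ carries a homogeneous symplectic form $\omega$, and $\omega$ is regular on $Y_{reg}$ for every birational morphism $Y\to X$ from a normal variety.

Over $\C$, the last condition just says that $\omega$ extends to a resolution. We write $l$ for the weight of $\omega$. We write $a$ and $N$ for the least and the greatest degree in a minimal system of homogeneous generators of $R$.

Namikawa [Na 1] proved that a complex conical symplectic variety with $N=1$ is a symplectic vector space or a normal nilpotent orbit closure. In [Na 2] he showed that $X$ is a finite cover of a nilpotent orbit closure whenever $R$ is finite over the subalgebra generated by $R_l$. More recently, Namikawa and Odaka [N-O], Xu and Zhuang [X-Z], and Odaka [Od] have shown that every complex symplectic singularity is conical, and is even a hyperk\"ahler cone. The $SU(2)$-action constructed under additional hypotheses in [N-O] suggests that the first new generators should appear in degree $3l/2$.

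In this article we extend Namikawa's classification to the optimal range of weights, and to fields of any characteristic. No metric is used. In fact the first result needs no assumption at all on the singularities.

By a {\em Poisson cone} we mean $X=\mathrm{Spec}\,R$, where $R$ is a reduced finitely generated $\C$-algebra satisfying (i), with a Poisson bracket of degree $-l<0$. It may be reducible or non-normal. Let $E$ be the Euler vector field and put $H_f=\{f,\cdot\}$. We consider the condition
$$(*)\qquad \mbox{for each } \phi\in X \mbox{ there is } f\in R \mbox{ with } E(\phi)=H_f(\phi).$$
It means that every symplectic leaf is $\C^*$-stable. As $\C^*$ permutes the leaves, $(*)$ holds when there are only finitely many of them. By Kaledin [Ka], this is the case for a conical symplectic variety.
\vspace{0.2cm}

{\bf Theorem 1}. {\em A Poisson cone $X$ with $N<3l/2$ satisfies $(*)$ if and only if it is Poisson isomorphic to $\C^{2d}\times Z$, where $\C^{2d}$ is a symplectic vector space and $Z$ is a union of nilpotent orbit closures of a semisimple Lie algebra, with the Kirillov-Kostant bracket.}
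\vspace{0.2cm}

Either factor may be a point, and the given grading need not be the standard one. Theorem 1 covers, for instance, all conical symplectic varieties with $N=2$ and $l\ne 1$.

The hypothesis of [Na 1] does not mention $l$: it asks that all generators have the same degree. The next theorem is the sharp form of that hypothesis.
\vspace{0.2cm}

{\bf Theorem 2}. {\em Let $X$ be a Poisson cone with finitely many symplectic leaves, and assume that $N<3a/2$. Then $X$ is Poisson isomorphic to a symplectic vector space or to a union of nilpotent orbit closures of a semisimple Lie algebra.}
\vspace{0.2cm}

Neither inequality can be relaxed, even for conical symplectic varieties. The surface $xy=z^3$ with degrees $(3,3,2)$ has $l=a=2$ and $N=3$. Its cotangent Lie algebra at the origin is solvable, so it appears in neither list.

We next allow $k$ to have any characteristic. A coadjoint orbit of a semisimple group is called {\em nilpotent} if its closure contains $0$.
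\vspace{0.2cm}

{\bf Theorem 3}. {\em Let $(X,\omega)$ be a conical symplectic variety with $N=1$ over an algebraically closed field. Assume that $X$ satisfies Serre's condition $S_3$. Then $(X,\omega)$ is a symplectic vector space, or the closure of a nilpotent coadjoint orbit of a semisimple algebraic group with the Kirillov-Kostant form.}
\vspace{0.2cm}

No prime is excluded. In characteristic zero $X$ is Cohen-Macaulay [Be], so Theorem 3 contains the theorem of [Na 1], as do Theorems 1 and 2. We do not know whether $S_3$ can be omitted in positive characteristic. The extension property in (ii) is essential: in every positive characteristic there is a counterexample once it is weakened to the requirement that $X$ have canonical singularities (see the final Remark).

The main difficulty in Theorem 1 is that the generators need not span a Lie algebra. We take a minimal counterexample and pass to fixed loci (Proposition 3). This forces its symmetry group to have rank at most one, and the remaining cases are excluded by their weights (Proposition 4). For Theorem 2 we must also rule out $a>l$ (Proposition 5). In positive characteristic the difficulty is that Hamiltonian vector fields need not integrate to a group action. We integrate them in Proposition 8, and prove semisimplicity in Proposition 9 by exhibiting a pole of $\omega$.
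\vspace{0.2cm}

Until the end of the proof of Theorem 2, $X$ is a Poisson cone satisfying $(*)$. We divide all degrees by $l$. Thus degrees are rational numbers, and the bracket has degree $-1$. Let $\m$ be the ideal of the origin. For a homogeneous $f\in\m$, condition $(*)$ gives
\begin{equation}
H_f(\phi)=0\ \Longrightarrow\ f(\phi)=0. \label{crit}
\end{equation}
Indeed, if $E(\phi)=H_g(\phi)$, then $(\deg f)f(\phi)=\{g,f\}(\phi)=0$. Graded Poisson subvarieties of $X$ inherit $(*)$. We shall also use that, in characteristic zero, a derivation preserving an ideal preserves its radical and its minimal primes.

The first proposition is a variant of [Na 1, Proposition 4] and [Na 2, Proposition 2]. The highest weight argument in its proof is Namikawa's.
\vspace{0.2cm}

{\bf Proposition 1}. {\em Let $\fq\subset\m$ be a finite dimensional graded Lie subalgebra whose only common zero is the origin. Assume that its degrees are all $\le 1$ or all $\ge 1$. Then $\fq$ is semisimple, and the image of $X\to\fq^*$ consists of nilpotent elements.}

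{\em Proof}. The ring $R$ is finite over the subalgebra $R'$ generated by $\fq$, so $X$ maps onto $X':=\mathrm{Spec}\,R'\subset\fq^*$.

Let $Y'\subset X'$ be a closed Poisson subvariety, and let $f\in R'$ be homogeneous of positive degree with $\{f,R'\}|_{Y'}=0$. We claim that $f|_{Y'}=0$. The field $H_f$ is tangent to each irreducible component $Y$ of the inverse image of $Y'$. It kills the image of $R'$ in $\C[Y]$, over which the domain $\C[Y]$ is finite. Hence $H_f$ vanishes along $Y$, and (\ref{crit}) proves the claim.

Let $\fn$ be the largest nilpotent ideal of $\fq$. It is graded, and it contains $\oplus_{d\ne1}\fq_d$ by the assumption on degrees. Thus $\fq/\fn$ is reductive and lies in degree $1$. Apply the claim to the invariant polynomials of $\fq/\fn$. We find that $X'\cap(\fq/\fn)^*$ consists of nilpotent elements. It remains to prove that $\fn=0$.

Suppose not. The center of $\fn$ is then a non-zero graded $\fq/\fn$-module. Choose in it a homogeneous eigenvector $x$ of a Borel subalgebra $\fb\subset\fq/\fn$, with character $\lambda$. If $\lambda=0$, then $x$ is central in $\fq$, contrary to the claim for $Y'=X'$. So $\lambda\neq0$.

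Take $\phi\in X'$ with $x(\phi)\ne0$, and put $\psi=\phi([x,\cdot])\in(\fq/\fn)^*$. Since $(\mathrm{ad}\,x)^2=0$, the flow of $H_x$ shows that $\phi+s\psi\in X'$ for all $s$. Multiply the coordinates of degree $d$ by $s^{-d}$ and let $s\to+\infty$. This gives $\psi\in X'$. But $\psi|_{\fb}=-x(\phi)\lambda$ vanishes on $[\fb,\fb]$ and is non-zero on a Cartan subalgebra. Hence $\psi$ is not nilpotent, a contradiction. Q.E.D.
\vspace{0.2cm}

In Propositions 2, 3 and 4 we assume that $\m$ is a Poisson ideal. Then $\fc:=\m/\m^2$ is a Lie algebra, the {\em cotangent Lie algebra} of $X$.
\vspace{0.2cm}

{\bf Proposition 2}. {\em There is a Lie subalgebra $\fs\subset\m$ mapping isomorphically onto a Levi subalgebra of $\fc$. One can change the positive grading of $R$ so that $\fs\subset R_1$, while keeping $(*)$ and the degree of the bracket, and without increasing $N$.}

{\em Proof}. Choose $j$ so large that $\m^j$ lies in degrees $>2N$. The Lie algebra $\m/\m^j$ has a graded Levi subalgebra by [Mos]. The ideal $\m^2/\m^j$ is nilpotent, so this subalgebra maps isomorphically onto a Levi subalgebra of $\fc$. In particular its degrees are $\le N$. By the choice of $j$, its unique graded lift $\fs\subset\m$ is closed under the bracket.

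The derivation $E-1$ of $\fs$ equals $\mathrm{ad}\,h$ for some $h\in\fs$, necessarily of degree $1$. On any finite dimensional $\fs$-module, $h$ is diagonalizable with rational eigenvalues and trace zero. Applying this to all the modules $\m/\m^i$, we see that $E':=E-H_h$ defines a rational grading of $R$. For this grading the bracket has degree $-1$, $\fs$ has degree $1$, and $(*)$ holds.

Each eigenspace of $E'$ on $\fc$ is an $E$-stable $\fs$-module. Taking traces, its eigenvalue is an average of eigenvalues of $E$ on $\fc$. It therefore lies in $(0,N]$. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 3}. {\em Let $K$ be a diagonalizable group of graded Poisson automorphisms of $R$. Then the reduced fixed locus $X^K$ is a Poisson cone satisfying $(*)$. The ideal of its origin is Poisson, and its cotangent Lie algebra is a graded quotient of $\fc^K$.}

{\em Proof}. Let $R^\chi$ be the weight spaces of $K$, and put $J=\sum_{\chi\ne1}R^\chi R^{\chi^{-1}}$. This is a Poisson ideal of $R^K$, and $\C[X^K]=R^K/\sqrt J$. The inclusion $(\m^2)^K\subset(\m^K)^2+J$ gives the assertion on Lie algebras.

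Suppose that $\phi\in X^K$ and $E(\phi)=H_f(\phi)$. Functions of non-trivial weight vanish at $\phi$. So, for $g\in R^K$, the value $\{f,g\}(\phi)$ does not change when $f$ is replaced by its invariant component. This proves $(*)$. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 4}. {\em If $N<3/2$, then $\fc$ is semisimple.}

{\em Proof}. Take a counterexample with $\dim\fc$ minimal, graded as in Proposition 2. Then $\fc_d$ lies in the radical of $\fc$ for all $d\neq1$. If $\fc$ is solvable, every graded Poisson subvariety other than the origin is again a counterexample. In that case we may assume that $X$ is minimal among these subvarieties.
\vspace{0.1cm}

{\em Step 1. The common zero set $X^+$ of $\fq:=\oplus_{0<d\le1}R_d$ is not just the origin.}

Otherwise $\fq$ is semisimple by Proposition 1, so its nilpotent ideal $\oplus_{0<d<1}R_d$ is zero. Then $\m^2$ lies in degrees $\ge2$, and $R_d=0$ for $N<d<2$. Since $2N-1<2$, the space $\oplus_{1\le d\le N}R_d$ is a Lie subalgebra isomorphic to $\fc$. It is semisimple by Proposition 1, a contradiction.
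\vspace{0.1cm}

{\em Step 2. The Lie algebra $\fc$ is not nilpotent.}

Take $\phi\in X^+-\{0\}$. A product of degree $<2$ of two homogeneous elements of $\m$ has a factor of degree $<1$, so it vanishes at $\phi$. Hence evaluation at $\phi$ in degrees $<2$ defines a non-zero linear form $\bar\phi$ on $\fc$.

In $(*)$ we may take $f$ to be a linear combination of the homogeneous generators. Their brackets have degree $<2$, so we obtain $\bar\phi\circ(E-\mathrm{ad}\,f)=0$ on $\fc$. If $\fc$ were nilpotent, $E-\mathrm{ad}\,f$ would act as $E$ on the successive quotients of the lower central series. It would then be invertible, which is impossible.
\vspace{0.1cm}

{\em Step 3. Reduction to rank at most one.}

Let $\Gamma$ be the linear algebraic group of graded Poisson automorphisms of $R$. Its Lie algebra contains $H_f$ for all $f\in R_1$, so $\fs$ is the Lie algebra of a connected semisimple subgroup $S\subset\Gamma$. Choose a maximal torus $T\subset\Gamma$ containing a maximal torus of $S$.

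Let $\hat T\subset\mathrm{Aut}(R)$ be the torus generated by $T$ and the grading. Let $M$ be its character lattice, and let $R[\alpha]$, $\alpha\in M$, be the weight spaces. The degree is a linear function on $M$. There is a character $\tau$ of degree $1$ such that
$$\{R[\alpha],R[\beta]\}\subset R[\alpha+\beta-\tau].$$
Put $K=\mathrm{Ker}\,\tau$; its identity component is $T$. From now on the minimal generators of $R$ are taken to be weight vectors.

Suppose that a point $\phi\ne0$ has a non-trivial stabilizer $K'\subset K$. Then $\fc^{K'}\ne\fc$. By Proposition 3 and minimality, the cotangent Lie algebra $\fc'$ of $X^{K'}$ is semisimple and non-zero. In particular $\fc$ is not solvable. Moreover the $K'$-invariant part of the radical of $\fc$ maps to zero in $\fc'$. So $\C[X^{K'}]$ is generated in degree $1$, and $\phi\notin X^+$. We have shown that {\em $K$ acts freely on $X^+-\{0\}$, and on all of $X-\{0\}$ if $\fc$ is solvable.}

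The Borel fixed point theorem gives a point $\phi_0\in X^+-\{0\}$ with a one-dimensional $\hat T$-orbit. It follows that $\dim T\le1$.

Assume that $\dim T=1$. Let $\phi\ne0$ be any point with a one-dimensional $\hat T$-orbit and trivial stabilizer in $K$. The weights of the generators not vanishing at $\phi$ are positive multiples $j_iw$ of one primitive vector $w\in M$. Together with $\tau$ they generate $M$. Therefore
\begin{equation}
\{\tau,w\}\ \mbox{is a basis of } M,\quad\mbox{and}\quad \gcd(j_i)=1. \label{basis}
\end{equation}

{\em Step 4. The Lie algebra $\fc$ is solvable.}

Otherwise $\fs\cong\mathfrak{sl}_2$, and $T$ is a maximal torus of $S$. Apply (\ref{basis}) to $\phi_0$, and write the weight of a positive root vector of $\fs$ as $i\tau+jw$ with $i,j\in\mathbf Z$. The coroot takes the value $2$ on this weight, $0$ on $\tau$, and an integer value on $w$. Hence $j$ divides $2$. Taking degrees gives $1=i+j\deg w$, so $\deg w\in\frac12\mathbf Z$. However, a generator not vanishing at $\phi_0\in X^+$ has degree strictly between $1$ and $3/2$. This is a contradiction.
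\vspace{0.1cm}

{\em Step 5. The solvable case.}

The ad-nilpotent elements of the solvable Lie algebra $\fc$ form its largest nilpotent ideal $\fn$. It contains all weight spaces of weight $\ne\tau$, so $R[\tau]\ne0$ by Step 2. If $T$ were trivial, the identity component of $\Gamma$ would be unipotent. Elements of weight $\tau$ would then be ad-nilpotent too, contrary to Step 2. Thus $\dim T=1$.

The weights of $R$ span a strictly convex two-dimensional cone. Let $w_+,w_-$ be the primitive vectors on its edges, with $\deg w_+\le\deg w_-$. Each edge contains the weight of a generator, so $\deg w_\pm<3/2$. Let $X_\pm\cong\mathrm{Spec}\oplus_jR[jw_\pm]$ be the locus where all weight vectors off the corresponding edge vanish. Then (\ref{basis}) holds at every point of $X_\pm-\{0\}$, with $w=w_\pm$. Since $\tau$ lies in the cone, it follows that
$$w_++w_-=b\tau$$
for a positive integer $b$. Taking degrees, we get $b=1$ or $b=2$.

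Assume that $b=2$. Then $1/2<\deg w_+\le1\le\deg w_-$. The lattice points of the cone are generated by $w_+,\tau,w_-$. So the only possible weights of generators are
$$w_+,\quad 2w_+,\quad \tau,\quad w_-.$$
By (\ref{basis}) the space $R[w_+]$ is non-zero, and it maps injectively to $\fn$. Take the last term of the lower central series of $\fn$ in which the weight $w_+$ occurs, and choose a non-zero $x\in R[w_+]$ in this term. Then $H_x^2R[w_-]=0$, because this space has weight $w_+$ and maps into the next term. For reasons of weight, $H_x$ kills every $R[jw_+]$, and it maps $R[w_-]$ to $R[\tau]$ and $R[\tau]$ to $R[w_+]$.

Take $\phi\in X_+$ with $x(\phi)\ne0$, and follow the flow of $H_x$ from $\phi$ for time $s$. The generators of weight $w_+$ or $2w_+$ stay constant, and those of weight $w_-$ stay zero. A generator $z$ of weight $\tau$ takes the value $s\{x,z\}(\phi)$. By (\ref{crit}), $\{x,z\}(\phi)\ne0$ for some such $z$. Rescale as in Proposition 1 and let $s\to+\infty$. We obtain a non-zero point of $X$ at which only generators of weight $\tau$ are non-zero. It is fixed by $K$, contrary to Step 3.

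Assume that $b=1$. Then $\deg w_-\ge1/2$, so a generator on that edge has weight $w_-$ or $2w_-$. By (\ref{basis}), $W:=R[w_-]$ has no common zero on $X_--\{0\}$. Hence $X_-\to W^*$ is finite. We have $\{W,W\}=0$, since $2w_--\tau$ is outside the cone. Choose a non-zero $x\in R[jw_+]$ with $j\ge1$ minimal. Then
$$\{x,W\}\subset\m\cap R[(j-1)w_+]=0.$$

Let $\kappa$ be the one-parameter subgroup of $\hat T$ with weight $0$ on $w_-$ and weight $1$ on $w_+$ and $\tau$. Its fixed locus is $X_-$. Take $\phi\in X_--\{0\}$, and let $L$ be the symplectic leaf through $\phi$, of dimension $2r$. As $\kappa$ permutes the leaves and fixes $\phi$, it preserves $L$. Its weights on $T^*_\phi L$ are non-negative integers, and the Poisson bivector pairs weight $i$ with weight $1-i$. So the fixed locus $L^\kappa\subset X_-$ has dimension $r$ at $\phi$.

Consequently there are $y_1,\dots,y_r\in W$ whose differentials are generically independent on $L$. They commute with each other and with $x$. Hence $dx$ is generically a linear combination of the $dy_i$ on $L$. Contracting with the vector field of $\kappa$, we get $jx=0$ on $L$. But the Zariski closure of $L$ is a Poisson subvariety, and it is graded by $(*)$. It equals $X$ by minimality, so $x=0$. This is the final contradiction. Q.E.D.
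\vspace{0.2cm}

{\bf Proposition 5}. {\em Assume that $X$ is not a point, has finitely many leaves, and satisfies $N<3a/2$. Then $a\le1$.}

{\em Proof}. Suppose that $a>1$. Put $V=\oplus_{a\le d\le N}R_d$, and note that $R_d=0$ for $N<d<2a$. Write $V=V'\oplus V''$, where $V'$ is the part of degree $<2a+1-N$ and $V''$ is the remaining part. Brackets of $V'$ with $V$ have degree $<2a$. Brackets of $V''$ with $V$ have degree $\ge3a-N>N$. Hence
$$\{V',V\}\subset V,\qquad\{V'',V\}\subset\m^2,\qquad\{V',V''\}=0.$$
The Lie algebra generated by $V'$ is therefore contained in $V$ and commutes with $V''$. Bracketing with $V'$ raises degrees, so an element of top degree in this Lie algebra commutes with all of $V$. It is zero by (\ref{crit}). Thus $V'=0$ and $\{\m,\m\}\subset\m^2$.

The leaves are finite in number, hence locally closed subvarieties [B-G]. The origin is the only leaf of dimension zero. Let $L$ be a leaf of least positive dimension $2r$; then $\bar L=L\cup\{0\}$. Let $\omega$ be its symplectic form, and let $\mu$ be the measure on $L$ defined by $(\omega\wedge\bar\omega)^r$. Embed $X$ in an affine space by its generators $x_i$, and let $B_\epsilon$ be the Euclidean ball of radius $\epsilon$.

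A contracting real dilation has a relatively compact fundamental domain in $L$, and it multiplies $\mu$ by a constant $<1$. Summing a geometric series, we find that $\mu(L\cap B_1)<\infty$. Therefore $\mu(L\cap B_\epsilon)\to0$ as $\epsilon\to0$.

On the other hand, on $L$ we have
$$dx_{i_1}\wedge\dots\wedge dx_{i_{2r}}=\pm\,\mathrm{Pf}(\{x_{i_p},x_{i_q}\})\,\omega^r/r!,$$
and each of these Pfaffians lies in $\m^{2r}$. So the Euclidean volume of $L\cap B_\epsilon$ is at most $C\epsilon^{4r}\mu(L\cap B_\epsilon)$ for small $\epsilon$. By Lelong's inequality for the analytic set $\bar L\ni0$ ([De, Chapter III]), this volume is at least $c\,\epsilon^{4r}$ with $c>0$. This is a contradiction. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem 1}. The variety $\C^{2d}\times Z$ has finitely many leaves, so it satisfies $(*)$. Conversely, assume $(*)$.

We first use the graded form of Weinstein's splitting [We]. If $\m$ is not a Poisson ideal, there are homogeneous $x,y\in\m$ with $\{x,y\}=1$. The derivations $H_x$ and $H_y$ commute. They have negative degree, so they are locally nilpotent. Taylor expansion gives $R=\C[x,y]\otimes R'$ as graded Poisson algebras, where $R'$ is their common kernel. The hypotheses pass to $R'$. Repeating this, we may assume that $\m$ is Poisson.

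By Propositions 2 and 4, after a change of grading $R$ is generated by a semisimple Lie algebra $\fs\subset R_1$. Then $X$ is a closed Poisson subvariety of $\fs^*$, hence a union of coadjoint orbits. They are nilpotent by Proposition 1. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem 2}. Proposition 5 gives $N<3/2$, so $X\cong\C^{2d}\times Z$ as in the preceding proof. If $d>0$, there are two elements of $\m$ whose degrees add up to $1$, and $a\le1/2$. If $Z$ is not a point, then $N\ge1$ by Proposition 2. Since $N<3a/2$, these cannot both happen. Q.E.D.
\vspace{0.2cm}

For the rest of the article, $k$ and $(X,\omega)$ are as in Theorem 3, with $\dim X>0$, and we use the original integral grading. Put $\theta=i_E\omega$. A non-zero $x\in R_1$ has $dx\ne0$, because $dx(E)=x$. In particular $E\ne0$ and $\theta\ne0$.
\vspace{0.2cm}

{\bf Proposition 6}. {\em If $f:W\to X$ is a dominant morphism from a smooth variety, then $f^*\omega$ is regular. Moreover $l=1$ or $l=2$, and in the second case $X$ is a symplectic vector space.}

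{\em Proof}. Let $D\subset W$ be a prime divisor, and let $v$ be the restriction of $\mathrm{ord}_D$ to $k(X)$. If $v$ is trivial, the generic point of $D$ maps into $X_{reg}$. Otherwise the residue field $k(v)$ has transcendence degree $\dim X-1$, since that of $k(D)/k(v)$ is at most $\dim W-\dim X$. Adjoin to $R$ lifts of a transcendence basis of $k(v)$, and normalize. This gives a normal birational model $Y\to X$ on which the center of $v$ is a divisor. Near the generic point of $D$, the map $f$ factors through $Y_{reg}$. Hence $f^*\omega$ has no pole along $D$.

Apply this to the scalar multiplication $\mathbf A^1\times X_{reg}\to X$. The pull-back of $\omega$ is $t^l\omega+t^{l-1}dt\wedge\theta$, so $l\ge1$. The rest is as in [Na 1, Proposition 1]. The Poisson bracket extends to $R$ by normality, and it is non-zero on $R_1$; so $l\le2$. If $l=2$, it is an alternating form on $R_1$. This form is non-degenerate, because $H_x\ne0$ for $x\ne0$. Every constant vector field on $R_1^*$ is then tangent to $X\subset R_1^*$, so $X=R_1^*$. Q.E.D.
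\vspace{0.2cm}

We now assume that $l=1$. Then $\g:=R_1$ is a Lie algebra, and $X\subset\g^*$.
\vspace{0.2cm}

{\bf Proposition 7}. {\em There are a $\mathbf G_m$-stable open set $U\subset X$, with complement of codimension $\ge3$, and an equivariant resolution $\pi:\tilde U\to U$ on which $\omega$ extends to a symplectic form. One has $H^0(\tilde U,\mathcal O)=R$ and $H^1(\tilde U,\mathcal O)=0$.}

{\em Proof}. The Pfaffian of $\omega$ trivializes $K_X$, and by (ii) it has no pole along any divisor over $X$. So $X$ has canonical singularities. An excellent canonical surface singularity is rational, and its minimal resolution is crepant [Ko, \S2.2]. This resolution is obtained by repeatedly blowing up singular points [Li]. These facts apply to the local rings of $X$ at points of codimension two.

Blow up the reduced singular locus of $X$, and repeat. This process is equivariant. After finitely many steps it gives the minimal resolution over each point of codimension two. Remove from $X$ the images of the remaining singular locus and of the zeros of the Pfaffian, together with the support of $R^1\pi_*\mathcal O$. What is removed is closed, stable, and of codimension $\ge3$. On the resulting $\tilde U$ the form $\omega$ is regular by (ii), and it is non-degenerate.

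Normality gives $H^0(\tilde U,\mathcal O)=R$. Condition $S_3$ gives
$H^1(\tilde U,\mathcal O)=H^1(U,\mathcal O)=H^2_{X-U}(X,\mathcal O)=0$. Q.E.D.
\vspace{0.2cm}

The graded Poisson automorphisms of $R$ form a closed subgroup scheme of $GL(\g)$. Let $G$ be its identity component with the {\em reduced} structure. The next proof follows the usual deformation theory of contact structures (cf. [LB]).
\vspace{0.2cm}

{\bf Proposition 8}. {\em The map $x\mapsto H_x$ is a $G$-equivariant isomorphism $\g\cong\mathrm{Lie}(G)$, and $X_{reg}$ is a single coadjoint orbit of $G$.}

{\em Proof}. By Cartan's formula, a closed form $\gamma$ of weight $1$ satisfies $\gamma=d(i_E\gamma)$, in any characteristic. Also $f=i_Edf$ for a function $f$ of weight $1$. So, on a smooth stable open subset of $X$ or $\tilde U$, the map $f\mapsto H_f$ is a bijection from functions of weight $1$ to symplectic vector fields of weight $0$. In particular each element of $\mathrm{Lie}(G)$ is $H_x$ for a unique $x\in\g$.

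Conversely, fix $x\in\g$. We construct compatible automorphisms $g_m$ of $\tilde U\times\mathrm{Spec}\,k[t]/(t^m)$ over $k[t]/(t^m)$ which commute with $\mathbf G_m$ and preserve the relative form $\omega$. Start with $g_2=1+tH_x$. Suppose that $g_m$ is given, and cover $\tilde U$ by finitely many stable affine open sets $U_i$ ([Su]).

Since $U_i$ is smooth, $g_m$ lifts on $U_i$ to $k[t]/(t^{m+1})$. The degree-preserving component of a lift is again a lift, so we may take it equivariant. It sends $\omega$ to $\omega+t^m\gamma_i$, where $\gamma_i$ is closed of weight $1$. Define a vector field $\xi_i$ of weight $0$ by $i_{\xi_i}\omega=-i_E\gamma_i$. Then $L_{\xi_i}\omega=-\gamma_i$. After composition with $1+t^m\xi_i$, the lift preserves $\omega$.

On $U_i\cap U_j$ the two lifts now differ by $1+t^mH_{f_{ij}}$, where $(f_{ij})$ is a cocycle of functions of weight $1$. By Proposition 7 it is the coboundary of a cochain $(f_i)$, which we may take of weight $1$. Correcting the lifts by the fields $H_{f_i}$, we can glue them to obtain $g_{m+1}$.

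On global sections, the $g_m$ define a $k[[t]]$-point of the automorphism group scheme, equal to the identity at $t=0$. As $k[[t]]$ is a domain, this point lies in $G$. Its derivative is $H_x$, so $H_x\in\mathrm{Lie}(G)$.

The identity $gH_xg^{-1}=H_{g(x)}$ shows equivariance. Thus $G$ acts on $X\subset\g^*$ by the coadjoint action. The fields $H_x$ span the tangent space at every smooth point. So every $G$-orbit in the irreducible variety $X_{reg}$ is open, and there is only one. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 9}. {\em The group $G$ is semisimple.}

{\em Proof}. We use the following theorem of Stewart [St, Theorem 3.3.5] and McNinch [Mc]. If a connected linear algebraic group acts by automorphisms on a connected unipotent group over $k$, then the latter has a filtration by stable closed subgroups whose successive quotients are vector groups with linear action.

Suppose that the unipotent radical of $G$ is non-trivial. Then there are a closed normal subgroup $A\subset G$ of positive dimension and a $G$-equivariant isomorphism of groups $e:\mathrm{Lie}(A)\to A$ with $de=\mathrm{id}$. For $x\in\mathrm{Lie}(A)\subset\g$ and $g\in G$ we have
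$$e(x)\,g\,e(x)^{-1}=e(x-\mathrm{Ad}(g)x)\,g.$$
Differentiating in $g$ gives $\mathrm{Ad}(e(x))=1+\mathrm{ad}\,x$.

Fix such an $x\ne0$. Then $\sigma(s,\phi)=\phi+s\,\phi([x,\cdot])$ is a $\mathbf G_a$-action on $X$ with vector field $H_x$. It preserves $\theta$ and $x$. We have $\theta(H_x)=\omega(E,H_x)=\pm x$, the sign being a matter of convention. Hence $\sigma^*\theta=\theta\pm x\,ds$. Consider the dominant morphism
$$f:\mathbf A^1\times X_{reg}\to X,\qquad f(t,\phi)=t\phi+\phi([x,\cdot]).$$
It does take values in $X$, because $f(t,\phi)=t\,\sigma(1/t,\phi)$ for $t\ne0$. The same formula gives $f^*\theta=t\theta\mp x\,dt/t$. Since $\omega=d\theta$, we get
$$f^*\omega=d(t\theta)\mp dx\wedge\frac{dt}{t}.$$
As $dx\ne0$, this form has a pole along $t=0$, contrary to Proposition 6.

Thus $G$ is reductive. Its center is trivial, since its adjoint representation $\g$ is faithful. Q.E.D.
\vspace{0.2cm}

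{\em Proof of Theorem 3}. By Proposition 6 we may assume that $l=1$. By Propositions 8 and 9, $X$ is the closure of the coadjoint orbit $X_{reg}$ of a semisimple group. This orbit is nilpotent because $0\in X$. The Poisson bracket of $R$ extends the Lie bracket of $\g$, so $\omega$ is the Kirillov-Kostant form. Q.E.D.
\vspace{0.2cm}

{\bf Remark}. Over $\C$, the extension property in (ii) is equivalent to $X$ having canonical singularities [Na 3]. In characteristic $p>0$ the latter condition does not suffice for Theorem 3. Put $m=p$ if $p$ is odd, and $m=4$ if $p=2$. Let
$$X=\{x_1\cdots x_m=z_1^m\}\subset\mathrm{Spec}\,k[x_1,\dots,x_m,z_1,\dots,z_{m-1}],$$
with all variables of degree $1$. This is a normal toric hypersurface, hence Cohen-Macaulay and canonical. Put $z_m=0$. Since $\sum_j dx_j/x_j=0$ on $X$, for each $i$ we have
$$\omega:=\sum_j dz_j\wedge\frac{dx_j}{x_j}=\sum_{j\ne i}d(z_j-z_i)\wedge\frac{dx_j}{x_j}.$$
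The open sets $\{\prod_{j\ne i}x_j\ne0\}$ cover $X_{reg}$, so $\omega$ is a symplectic form of weight $1$ there. The Lie algebra $R_1$ is solvable: the $x_j$ span an abelian ideal with abelian quotient. It is not the Lie algebra of a semisimple group. For odd $p$ such a Lie algebra contains the simple algebra $\mathfrak{sl}_2$, and for $p=2$ it suffices to note that no semisimple group has dimension $7$.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

[B-G] Brown, K. A., Gordon, I.: Poisson orders, symplectic reflection algebras and representation theory, J. Reine Angew. Math. {\bf 559} (2003), 193-216

[De] Demailly, J.-P.: Complex analytic and differential geometry, online book

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

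[Ko] Koll\'ar, J.: Singularities of the minimal model program, Cambridge Tracts in Mathematics {\bf 200} (2013)

[LB] LeBrun, C.: Fano manifolds, contact structures, and quaternionic geometry, Internat. J. Math. {\bf 6} (1995), 419-437

[Li] Lipman, J.: Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IHES {\bf 36} (1969), 195-279

[Mc] McNinch, G.: Linearity for actions on vector groups, J. Algebra {\bf 397} (2014), 666-688

[Mos] Mostow, G. D.: Fully reducible subgroups of algebraic groups, Amer. J. Math. {\bf 78} (1956), 200-221

[Na 1] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities, arXiv:1603.06105

[Na 2] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities II, arXiv:1707.02825

[Na 3] Namikawa, Y.: Extension of 2-forms and symplectic varieties, J. Reine Angew. Math. {\bf 539} (2001), 123-147

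[N-O] Namikawa, Y., Odaka, Y.: Canonical torus action on symplectic singularities, arXiv:2503.15791

[Od] Odaka, Y.: Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510

[St] Stewart, D. I.: On unipotent algebraic $G$-groups and 1-cohomology, arXiv:1011.1183

[Su] Sumihiro, H.: Equivariant completion, J. Math. Kyoto Univ. {\bf 14} (1974), 1-28

[We] Weinstein, A.: The local structure of Poisson manifolds, J. Differential Geom. {\bf 18} (1983), 523-557

[X-Z] Xu, C., Zhuang, Z. (appendix by H. Guenancia): Stable degeneration, non-degenerate forms, and Kaledin's conjecture, arXiv:2606.02401

\end{document}
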